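# A short construction of the TASEP speed process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir, Angel and Valkó showed that the joint law of the particle speeds in the multi-type TASEP is the unique ergodic stationary measure with marginals uniform on $[-1,1]$. Their argument has two substantial inputs: the strong law of Mountford and Guiol, and the uniqueness theory for stationary measures. We prove the theorem, both inputs included, from the stationarity of Bernoulli product measures. The main point is that the empirical speed of a particle differs by $o(1)$ from a bounded martingale. The method extends to the ASEP, where it gives a short proof of the theorem of Aggarwal, Corwin and Ghosal that the speeds exist.

## 1. Introduction

A configuration of the multi-type *totally asymmetric simple exclusion process* (TASEP) is a sequence $\eta\in\mathbb R^{\mathbb Z}$, where $\eta_n$ is the label of the particle at site $n$. Let $\sigma_n$ replace $(\eta_n,\eta_{n+1})$ by $(\eta_n\vee\eta_{n+1},\,\eta_n\wedge\eta_{n+1})$. The process applies each $\sigma_n$ at the rings of an independent rate one Poisson clock.

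Write $Y(t)$ for the process started from $Y_n(0)=n$, and $X_n(t)$ for the position of label $n$ at time $t$. Ferrari and Kipnis [9] found the limit law of $X_n(t)/t$, and Mountford and Guiol [15] proved almost sure convergence. Amir, Angel and Valkó [2, Theorem 1.5] then identified the joint law of the limits. Throughout, "ergodic" refers to the shift of $\mathbb Z$.

**Theorem 1.1** ([15], [2]). *The speeds $U_n=\lim_{t\to\infty}X_n(t)/t$ exist a.s. and are uniform on $[-1,1]$. The law $\mu$ of $U=\{U_n\}$ is ergodic and is stationary for the TASEP. No other ergodic stationary measure has these marginals.*

In [2] the first assertion is quoted, stationarity is deduced from it by a short coupling, and uniqueness is referred to Liggett's coupling method [13] (see also [7]). The proofs of the first assertion rely on last passage percolation [10, 11, 15] or on quantitative hydrodynamics [1]. The proof below uses none of these tools, and does not assume the hydrodynamic limit.

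### 1.1. Main results

All parts of Theorem 1.1 follow from one limit. Let $B_t$ be the map on configurations that applies the rings of $[0,t]$ in *reverse* order. Call $\eta\in[-1,1]^{\mathbb Z}$ *equidistributed* if the empirical distributions of $(\eta_1,\dots,\eta_n)$ and of $(\eta_{-1},\dots,\eta_{-n})$ both tend to the uniform law on $[-1,1]$.

**Theorem 1.2.** *Almost surely the speeds exist, and $B_t\eta\to U$ coordinatewise for every equidistributed $\eta$.*

We also recover the classification in [2, Corollary 1.6].

**Corollary 1.3.** *Each ergodic stationary measure is the law of $\{F(U_n)\}$ for a nondecreasing $F:(-1,1)\to\mathbb R$.*

*Remarks.* Several ingredients are borrowed, although we prove them here. Lemma 3.1 is Seppäläinen's variational formula [16], combined with the reversal of sorting sequences due to Angel, Holroyd and Romik [3]. Locating minimizers by means of stationary processes, and then comparing increments, is familiar from work on Busemann functions [8, 11]. Theorem 1.2 is a "one force, one solution" principle in the sense of [4], and the deduction of stationarity from it is essentially the coupling of [2]. To our knowledge the martingale is new, as is the derivation of existence and uniqueness from a single comparison.

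### 1.2. The ASEP

In the ASEP with parameter $p\in(1/2,1]$, a ring sorts its pair in decreasing order with probability $p$, and in increasing order otherwise. Put $\rho=2p-1$.

**Theorem 1.4** ([1], [2]). *Theorem 1.1 holds for the ASEP, with $[-\rho,\rho]$ in place of $[-1,1]$.*

Existence of the speeds was conjectured in [2], where the other assertions were conditional on it. Aggarwal, Corwin and Ghosal [1] proved the conjecture using tail bounds derived from exact formulae. We use instead our martingale and a duality of Bufetov and Dordzhiev [6], who applied that duality to find limit distributions of second class particles.

### 1.3. Overview of the paper

Sections 2 and 3 contain the whole proof for the TASEP. Section 4 treats the ASEP, and also gives a brief proof of the symmetry theorem of [2].

## 2. Preliminaries

### 2.1. Construction of the process

Attach the $n$th clock to the edge $(n,n+1)$, and let $\mathcal F_t$ be generated by the rings up to time $t$. Almost surely, for every $t$, the edges that have not yet rung cut $\mathbb Z$ into finite blocks. If the rings in a block occur at $n_1,\dots,n_r$ in chronological order, then on that block set
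$$S_t=\sigma_{n_r}\cdots\sigma_{n_1},\qquad B_t=\sigma_{n_1}\cdots\sigma_{n_r}.$$
Thus $S_t\eta$ is the TASEP started from $\eta$. Both maps are continuous in the product topology, and commute with applying a nondecreasing function to all labels. By time reversal of the clocks and independence of their increments,
$$B_t\overset d=S_t,\qquad B_{t+s}=B_tB'_s, \tag{1}$$
where $B'$, built from the rings after time $t$, is a copy of $B$ independent of $\mathcal F_t$.

We quote just one fact about exclusion processes [14, Theorem VIII.2.1].

**Fact 2.1.** *Every i.i.d. measure on $\{0,1\}^{\mathbb Z}$ is stationary for the TASEP and for the ASEP.*

### 2.2. Height functions

A *height function* is a map $h:\mathbb Z\to\mathbb Z$ with steps $h(n)-h(n-1)=\pm1$. It *encodes $\eta$ at level $a$* if this step is $+1$ exactly when $\eta_n>a$. Let $\sigma_n$ act on $h$ by changing only the value at $n$:
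$$\sigma_nh(n)=\min\{h(n-1),h(n+1)\}+1.$$
This turns a valley at $n$ into a peak, and otherwise does nothing. Hence $\sigma_nh$ encodes $\sigma_n\eta$, and $S_t$ and $B_t$ act on height functions.

Say that $h$ has *slope $-a$* if $h(y)/y\to-a$ as $y\to\pm\infty$. For $a\in(-1,1)$, this holds when $h$ encodes an equidistributed configuration at level $a$. The *random walk of slope $-a$* has $h(0)=0$ and i.i.d. steps of mean $-a$. It is always taken independent of the clocks.

**Lemma 2.2.** *Let $h$ be the random walk of slope $-a$, and put $c(a)=(1-a^2)/2$. Then $\mathbb E\,S_th(0)=c(a)t$, and for fixed $x$,*
$$\|S_th(x)-c(a)t\|_2=O(t^{2/3}).$$

*Proof.* Let $v_n(s)$ be twice the indicator that $S_sh$ has a valley at $n$. Then
$$S_th(n)-h(n)=\int_0^tv_n(s)\,ds+N_n(t),$$
where $N_n$ is a centered martingale with variance at most $4t$. By Fact 2.1, for fixed $s$ the $v_n(s)$ have mean $c(a)$ and are independent at distance two or more. Average the display over $x<n\le x+\ell$. The left side is then within $2\ell+|x|$ of $S_th(x)$, so the norm in question is $O(\ell+t/\sqrt\ell+\sqrt t)$. Take $\ell=\lceil t^{2/3}\rceil$. $\square$

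## 3. Speeds and stationarity

### 3.1. Duality

Define
$$K_t^x(y)=\#\{n\le x:X_n(t)>y\}+\#\{n>x:X_n(t)\le y\}.$$
As a function of $y$, this encodes $Y(t)$ at level $x$, and a ring at $n$ can change only its value at $n$. Therefore $K_t^x=S_tK_0^x$, where $K_0^x(y)=|y-x|$. The position of particle $x$ can be read from
$$K_t^x(y)-K_t^{x-1}(y)=\begin{cases}+1,&y<X_x(t),\\-1,&y\ge X_x(t).\end{cases} \tag{2}$$

**Lemma 3.1.** *For every height function $h$, we have $B_th(x)=\min(h+K_t^x)$.*

*Proof.* If $k$ is a height function, then $k(n)+1\ge k(n\pm1)$. So the value of $\sigma_nh+k$ at $n$ is at least its value at one of $n\pm1$, and
$$\inf(\sigma_nh+k)=\inf_{y\ne n}\,[h(y)+k(y)].$$
The right side is symmetric in $h$ and $k$, whence
$$\inf(\sigma_nh+k)=\inf(h+\sigma_nk).$$
Start from $B_th(x)=\min(B_th+K_0^x)$ and move the rings to the second summand one at a time. This reverses their order and produces $S_tK_0^x$. Only finitely many rings matter, since those beyond a silent edge on either side of $x$ affect neither $B_th(x)$ nor $K_t^x$. $\square$

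### 3.2. Location of the minimum

Each of $X_x(t)$, $\max_{n\le x}X_n(t)$ and $\min_{n>x}X_n(t)$ makes unit jumps, at rate at most one in each direction. By the strong law for the Poisson process, a.s. $\limsup|X_x(t)|/t\le1$, and for all large $t$,
$$K_t^x(y)=|y-x|\qquad\text{whenever }|y|\ge 3t/2. \tag{3}$$
For such $t$, the sum of $K_t^x$ and any $1$-Lipschitz function attains its minimum in $[-2t,2t]$. Consequently, for every $h$ of slope $-a$,
$$\min(h+K_t^x)=g_t(a)+o(t),\qquad\text{where } g_t(a)=\min_y\,[K_t^x(y)-ay]. \tag{4}$$

**Lemma 3.2.** *Almost surely the following hold for all $x$ and all rational $a\in(-1,1)$.*

1. *$g_t(a)/t\to c(a)$.*
2. *Let $h$ have slope $-a$. If $|y_t|\le2t$ and $(h+K_t^x)(y_t)=\min(h+K_t^x)+o(t)$ along a sequence $t\to\infty$, then $y_t/t\to a$ along that sequence.*

*Proof.* Apply Lemma 2.2 to the random walk $h$ of slope $-a$. Since $B_t\overset d=S_t$, the second moments of $B_th(x)/t-c(a)$ are summable over $t=1,4,9,\dots$. So $B_th(x)/t\to c(a)$ a.s. along the squares. By Lemma 3.1 and (4), the same holds for $g_t(a)/t$. Rings only raise height functions, so $g_t(a)$ is nondecreasing in $t$, and the first claim follows.

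For the second, let $b\in(-1,1)$ be rational. Then
$$g_t(b)\le K_t^x(y_t)-by_t=g_t(a)-(b-a)y_t+o(t),$$
so $(b-a)y_t/t\le(b^2-a^2)/2+o(1)$. Let $b$ approach $a$ from each side. $\square$

### 3.3. The martingale

*Proof of Theorem 1.2.* We first show that a.s., for every $x$ and every equidistributed $\eta$,
$$(B_t\eta)_x-\frac{X_x(t)}t\longrightarrow0. \tag{5}$$
Let $h$ encode $\eta$ at a rational level $a\in(-1,1)$. For large $t$, choose minimizers $y,y'\in[-2t,2t]$ of $h+K_t^x$ and $h+K_t^{x-1}$, respectively. Lemma 3.1 gives
$$K_t^x(y)-K_t^{x-1}(y)\ \le\ B_th(x)-B_th(x-1)\ \le\ K_t^x(y')-K_t^{x-1}(y').$$
The middle term is $+1$ exactly when $(B_t\eta)_x>a$. Hence, by (2),
$$X_x(t)>y\ \Longrightarrow\ (B_t\eta)_x>a,\qquad\quad X_x(t)\le y'\ \Longrightarrow\ (B_t\eta)_x\le a.$$
Both $y/t$ and $y'/t$ tend to $a$, by Lemma 3.2. So if $(u,v)\in[-1,1]^2$ is a limit point of $(X_x(t)/t,(B_t\eta)_x)$, no rational $a$ lies strictly between $u$ and $v$. This proves (5).

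Now let $\xi$ have i.i.d. coordinates uniform on $[-1,1]$, independent of the clocks, and average over $\xi$:
$$M_t=\mathbb E[(B_t\xi)_x\mid\mathcal F_t]=-1+\int_{-1}^1\mathbb E\big[(B_t\mathbf 1_{\xi>a})_x\mid\mathcal F_t\big]\,da.$$
By (1), replacing $B_t$ by $B_{t+s}$ in the integrand amounts to replacing $\mathbf 1_{\xi>a}$ by $B'_s\mathbf 1_{\xi>a}$. These two configurations are independent of $\mathcal F_t$, and have the same law by Fact 2.1. Thus $M$ is a martingale. It is bounded and right-continuous, so it converges a.s.

Almost every $\xi$ is equidistributed. With the clocks fixed, (5) and bounded convergence give $M_t-X_x(t)/t\to0$. Therefore $X_x(t)/t$ converges, and by (5) every $(B_t\eta)_x$ has the same limit. $\square$

### 3.4. Stationarity and uniqueness

*Proof of Theorem 1.1.* With $\xi$ as above, $(B_t\xi)_x$ is uniform on $[-1,1]$ by Fact 2.1. Hence so is its limit $U_x$. The sequence $U$ is a shift-equivariant function of the i.i.d. clocks, so $\mu$ is ergodic.

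Letting $s\to\infty$ in $B_{t+s}\xi=B_tB'_s\xi$ gives $U=B_tU'$, where $U'$ has law $\mu$ and is independent of $B_t$. Since $B_t\overset d=S_t$, the measure $\mu$ is stationary.

Finally, let $\nu$ be ergodic and stationary with uniform marginals, and sample $\eta$ from $\nu$ independently of the clocks. By the ergodic theorem $\eta$ is a.s. equidistributed, so $B_t\eta\to U$. But $B_t\eta$ has law $\nu$ for every $t$. Hence $\nu=\mu$. $\square$

*Proof of Corollary 1.3.* Sample $\eta$ from the given measure, and let $F$ be the quantile function of $\eta_0$, parametrized by $(-1,1)$. Splitting atoms with independent i.i.d. uniform variables, write $\eta_n=F(\zeta_n)$ with $\zeta$ ergodic and each $\zeta_n$ uniform. Since $F$ is a.s. continuous at every $U_n$, we get $B_t\eta=F(B_t\zeta)\to F(U)$. The law of $B_t\eta$ does not depend on $t$. $\square$

## 4. The speed process of the ASEP

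Each ring now carries an independent mark giving the direction of its sort. Write $\pi_n$ for the resulting random operator, with a fresh mark at each use, and define $S_t$, $B_t$ and $\mathcal F_t$ accordingly. If $h$ has a peak or a valley at $n$, then $\pi_nh$ has a peak there with probability $p$ and a valley otherwise.

The identity $K_t^x=S_tK_0^x$ and statements (2)–(4) are unchanged. Lemma 2.2 holds with $\rho c(a)$ in place of $c(a)$: in its proof, take $v_n$ to be $2p$ at a valley and $-2(1-p)$ at a peak.

### 4.1. Duality

We replace the minimum by a random variable which is, up to sign and scale, the $q$-soft maximum of [6]. Put $q=(1-p)/p<1$, with the convention $0^0=1$.

Let $f$ have steps in $\{-2,0,2\}$, and be nonincreasing near $-\infty$ and nondecreasing near $+\infty$. Place a marker on the graph of $f$, anywhere in the initial nonincreasing part, and move it to the right. At a down step from $y$ to $y+1$, a marker at height $Z$ drops by $2$ with probability $q^{(f(y)-Z)/2}$. At other steps it keeps its height. Its final height is the *soft minimum* $\operatorname{smin}f$.

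A marker on the graph follows every down step. So the starting point is immaterial, and the marker is never above the graph. Moreover $\operatorname{smin}f=\min f$ when $f$ is *V-shaped*, meaning that no up step precedes a down step.

**Lemma 4.1** ([6]). *Let $h,k$ be height functions, with $k(y)=|y-x|$ for all but finitely many $y$. Then $\operatorname{smin}(S_th+k)\overset d=\operatorname{smin}(h+S_tk)$.*

*Proof.* It is enough to show that $\operatorname{smin}(\pi_nh+k)\overset d=\operatorname{smin}(h+\pi_nk)$. We can then transfer, one at a time, the rings between two distant silent edges, and use $B_t\overset d=S_t$.

Only the two steps between $n-1$ and $n+1$ are involved. If $h$ or $k$ is monotone there, then $\pi_n$ can at most exchange a flat step of the sum with its neighbor, which does not affect the marker. If both have peaks, or both have valleys, the two sums have the same law.

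In the remaining case, say $h$ has a valley and $k$ a peak, so that $h+k$ is flat. Then $\pi_nh+k$ has a peak with probability $p$, and $h+\pi_nk$ has a valley with probability $1-p$. Otherwise they are flat. A marker that reaches $n-1$ at distance $2j$ below the graph therefore drops with probability $pq^{j+1}$ in the first case and $(1-p)q^j$ in the second. These are equal. $\square$

**Lemma 4.2.** *When $t$ runs through the squares, Lemma 3.2 holds for the ASEP, with limits $\rho c(a)$ and $\rho a$.*

*Proof.* Let $h$ be the random walk of slope $-a$, and put $f=h+K_t^x$. Since $S_th+K_0^x$ is V-shaped, Lemma 4.1 gives $\operatorname{smin}f\overset d=S_th(x)$. As before, $(\operatorname{smin}f)/t\to\rho c(a)$ a.s. along the squares.

Once (3) holds, the marker need only cross $[-2t,2t]$. To end below $\min f-2\sqrt t$, it must drop from that height at one of $4t$ steps. Given $f$, this has probability at most $4tq^{\sqrt t}$. By the Borel–Cantelli lemma, $\min f-\operatorname{smin}f=o(t)$ a.s. Now (4) gives the first claim, and the second follows as in Lemma 3.2. $\square$

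### 4.2. Speeds

**Lemma 4.3.** *Let $f=h+K_t^0$ and $f'=h+K_t^{-1}$. Their markers can be coupled so that $\operatorname{smin}f-\operatorname{smin}f'=\pm1$. The value is $+1$ unless the marker of $f$ drops at a step starting from some $y\ge X_0(t)-1$.*

*Proof.* Decide both moves at each step by a common uniform variable, and call the marker heights $Z,Z'$. By (2), $f-f'=1$ up to $X_0(t)-1$, so $Z-Z'=1$ there. At the next step $f'$ does not go down, so only $Z$ can drop. From then on $f-f'=-1$. If $Z-Z'=-1$, the markers are equally far below their graphs and move together. If $Z-Z'=1$, then $Z$ is closer to its graph, and drops whenever $Z'$ does. $\square$

*Proof of Theorem 1.4: existence and marginals.* Fix a rational $a\in(-1,1)$. Let $G(k)=\mathbb E\operatorname{smin}(h+k)$, the average being over the marker and the random walk $h$ of slope $-a$. By Fact 2.1, $S_sh-S_sh(0)$ has the law of $h$. So for $k$ as in Lemma 4.1,
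$$\mathbb E\,G(S_sk)=\mathbb E\operatorname{smin}(S_sh+k)=G(k)+\rho c(a)s.$$
It follows that
$$M_t=G(K_t^0)-G(K_t^{-1})$$
is a martingale. It starts at $\mathbb E[h(0)-h(-1)]=-a$, and stays in $[-1,1]$ by Lemma 4.3. Its limit along the squares therefore satisfies $\mathbb P(M_\infty=1)\le(1-a)/2$.

Let $V^+$ and $V^-$ be the upper and lower limits of $X_0(t)/(\rho t)$ along the squares. We claim that $M_\infty=1$ a.s. on $\{V^+>a\}$. On this event there are $\varepsilon>0$ and a sequence of squares along which $X_0(t)-1\ge(\rho a+\varepsilon)t$.

Fix $h$ of slope $-a$ and put $f=h+K_t^0$. By Lemma 4.2, for large $t$ in the sequence, $f$ attains its minimum to the left of $X_0(t)-1$. By the same lemma, there is $\delta>0$ such that eventually
$$f\ge\min f+2\delta t\qquad\text{on }[X_0(t)-1,\,2t].$$
The marker enters this interval at height at most $\min f$, so it drops there with probability at most $4tq^{\delta t}$. Lemma 4.3 and bounded convergence in $h$ give $M_t\to1$ along the sequence, proving the claim.

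Thus $\mathbb P(V^+>a)\le(1-a)/2$ for all rational $a\in(-1,1)$. That is, $V^+$ is stochastically at most uniform on $[-1,1]$. Reflecting both sites and labels preserves the dynamics, so $V^-\overset d=-V^+$ is stochastically at least uniform. Since $V^-\le V^+$, the two are a.s. equal and uniform.

Finally, the rings adjacent to particle $0$ form a Poisson process of rate two. So the particle moves by $o(t)$ between consecutive squares, and the limit holds along all $t$. $\square$

### 4.3. Symmetry and stationarity

The next statement is [2, Theorem 1.4]. We prove it by the classical observation that left and right multiplication in a Hecke algebra commute [12, Chapter 7]. See [5] for the connection with the ASEP.

**Lemma 4.4.** *For each $t$, $X(t)\overset d=Y(t)$.*

*Proof.* For a permutation $w$, put $\pi_m^*w=(\pi_mw^{-1})^{-1}$. This exchanges the *values* $m$ and $m+1$, with probability $p$ if $m$ is on the left and $1-p$ otherwise.

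The kernels $\pi_m^*$ and $\pi_n$ commute. If $\{w_n,w_{n+1}\}\ne\{m,m+1\}$, neither exchange alters the probability of the other. If the two sets are equal, both kernels act as the same chain on two states. Also $\pi_n^*\,\mathrm{id}\overset d=\pi_n\,\mathrm{id}$. By induction,
$$\pi_{n_r}^*\cdots\pi_{n_1}^*\,\mathrm{id}\overset d=\pi_{n_1}\cdots\pi_{n_r}\,\mathrm{id}.$$
Applied in each block, this gives $X(t)\overset d=B_t\,\mathrm{id}\overset d=Y(t)$. $\square$

*Proof of Theorem 1.4: ergodicity and stationarity.* Ergodicity follows as for the TASEP. For stationarity we argue as in [2]. By Lemma 4.4, $Y(t)/t\to U$ in law. We have $Y(t+s)/t=S'_s(Y(t)/t)$, where $S'_s$ is an independent copy of the continuous map $S_s$. Let $t\to\infty$. $\square$

### 4.4. Uniqueness

We use an observation going back to Liggett [13]: *if $k-h$ is V-shaped, then so is $S_tk-S_th$.* Indeed, a ring preserves the sum of the two affected steps of the difference. After the ring these steps cannot have opposite signs, since both pairs were sorted in the same direction. As the steps lie in $\{-2,0,2\}$, any sign present in the pair afterwards was present in it before. So no up step comes to precede a down step.

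*Proof of Theorem 1.4: uniqueness.* After rescaling, let $\eta$ be ergodic and stationary with marginals uniform on $[-1,1]$, and independent of the clocks and marks. We show that $\eta\overset d=U/\rho$. Let $t$ run through the squares.

For rational $a\in(-1,1)$, Lemma 4.2 gives both the value and the location of the minimum in (4). Since $K_t^0$ is Lipschitz,
$$K_t^0(y)=\rho t\,(1+a^2)/2+o(t)\qquad\text{when }y=\rho at+o(t). \tag{6}$$
Take distinct rationals $a,b\in(-1,1)$, and let $h$ encode $\eta$ at level $a$. Put
$$x=\lfloor\rho bt\rfloor,\qquad z=\lfloor\rho(b-a)t\rfloor,\qquad D=K_t^x-S_th.$$
Then $D$ is V-shaped, because $K_0^x-h$ is. Since $S_t\eta\overset d=\eta$, the ergodic theorem gives $S_th(z)-S_th(0)=-az+o(t)$ in probability. Combining this with (6) and $K_t^x(x+\cdot)\overset d=K_t^0$, we get
$$\frac{D(z)-D(0)}{\rho t}\longrightarrow\frac{a^2-b^2}2+a(b-a)=-\frac{(b-a)^2}2<0$$
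in probability.

A V-shaped function with $D(z)<D(0)$ has $D(0)\le D(-1)$ if $z>0$, and $D(0)\ge D(-1)$ if $z<0$. On the other hand,
$$D(0)-D(-1)=2\big(\mathbf 1\{Y_0(t)>\rho bt\}-\mathbf 1\{(S_t\eta)_0>a\}\big).$$
Hence
$$\mathbb P\big(Y_0(t)>\rho bt,\ (S_t\eta)_0\le a\big)\to0\quad\text{if }a<b,$$
$$\mathbb P\big(Y_0(t)\le\rho bt,\ (S_t\eta)_0>a\big)\to0\quad\text{if }a>b.$$
The limit law of $Y_0(t)/(\rho t)$ is carried by $[-1,1]$, so $(S_t\eta)_0-Y_0(t)/(\rho t)\to0$ in probability. By translation invariance the same holds at every site. Since $S_t\eta\overset d=\eta$ and $Y(t)/t\to U$ in law, we conclude that $\eta\overset d=U/\rho$. $\square$
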